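\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\TeV}{\,{\rm TeV}}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\asusy}{a_\mu^{\rm SUSY}}
\newcommand{\mL}{\tilde m_L}
\newcommand{\mR}{\tilde m_R}
\newcommand{\mn}{m_{\tilde\nu}}

\begin{document}

\title{A messenger-independent bound on the supersymmetric\\ muon anomalous magnetic moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In view of the final measurement of the muon anomalous magnetic moment, we derive closed-form bounds on its $\tan\beta$-enhanced one-loop supersymmetric contribution. They hold to all orders in gaugino--higgsino mixing. If the messengers of supersymmetry breaking do not distinguish the down-type Higgs doublet from the lepton doublets, and no sfermion is tachyonic below the messenger scale, the chargino contribution cannot exceed $\alpha_2m_\mu^2\tan\beta/(4\pi|M_2|m_A)$. This holds for any sfermion masses, higgsino mass, CP phases and messenger scale, so searches for heavy Higgs bosons limit $a_\mu$ directly. For gaugino masses with a common phase we bound the neutralino contribution as well. The coefficient of the chargino bound is optimal, and that of the pure bino bound is optimal to about $1\%$. We apply the results to dilaton/modulus, no-scale, gauge, and minimal and deflected anomaly mediation.
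\end{abstract}

\maketitle

\section{Introduction}

If supersymmetry (SUSY) is realized near the TeV scale, the soft masses must be nearly flavor blind. This is a requirement on the messengers which transmit SUSY breaking to the minimal supersymmetric standard model (MSSM). It is met by dilaton/modulus, gaugino, gauge and anomaly mediation. The muon anomalous magnetic moment $a_\mu$ is a natural test of these schemes, since it needs no violation of flavor or CP.

Choi, Hwang, Kang, Lee and Song \cite{choi} determined the range of the SUSY contribution $\asusy$ in each scheme by scanning two-dimensional slices of the parameter space. They found that $b\to s\gamma$ favors $\asusy<26\times10^{-10}$ in dilaton/modulus mediation and $\asusy<42\times10^{-10}$ in minimal anomaly mediation, while low scale gauge mediation could reach $74\times10^{-10}$. The final Fermilab result \cite{fnal} and the 2025 standard model prediction \cite{wp} now give
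\begin{equation}
a_\mu^{\rm exp}-a_\mu^{\rm SM}=(3.8\pm6.3)\times10^{-10},
\end{equation}
where the experimental error is only $1.45\times10^{-10}$.

Later scans have shown that the LHC limits and the Higgs boson mass leave a small $\asusy$ in the minimal models, and that extended models can still give about $20\times10^{-10}$ \cite{wang,ellis,review}. These conclusions are reached one model at a time. The Higgs mass argument also fails once the squarks are split from the sleptons, as in general gauge mediation \cite{ggm} or with non-universal gaugino masses.

In this paper we replace the scans by inequalities which apply to the minimal models and to these extensions together. Suppose that the sfermion masses are flavor universal at the messenger scale $M$, that the Higgs doublet $H_d$ has the same soft mass as the lepton doublets there, and that no sfermion is tachyonic below $M$. We will show that the chargino contribution then obeys
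\begin{equation}
|a_\mu^{\chi^\pm}|\le\frac{\alpha_2}{4\pi}\,\frac{m_\mu^2\tan\beta}{|M_2|\,m_A},
\label{main1}
\end{equation}
where $m_A$ is the pseudoscalar Higgs mass. For $M_1,M_2>0$ and real $\mu$, the complete contribution obeys
\begin{equation}
{\rm sign}(\mu)\,\asusy\le\frac{m_\mu^2}{4\pi}\left[\left(\frac{\alpha_2}{M_2}+\frac{\alpha_Y}{2M_1}\right)\frac{\tan\beta}{m_A}+\frac{\eta\,\alpha_Y}{\sqrt{30}\,m_\tau M_1}\right].
\label{main2}
\end{equation}
Here $\eta$ is a stau mixing parameter, defined in (\ref{eta}), which is at most about unity if the staus are not tachyonic. A lower bound is given in (\ref{lower}). Apart from $\eta$, the right-hand sides contain no sfermion mass and no $\mu$. They do not depend on the gluino mass, the light Higgs mass or the messenger scale.

We then return to the models of Ref.~\cite{choi}. For dilaton, no-scale and gauge mediation we obtain ranges of $\asusy$ which depend only on $M_2$ and $\tan\beta$. In gauge mediation, one range covers every messenger scale and every messenger number compatible with perturbative unification. For heterotic $M$ theory and anomaly mediation we obtain ceilings which remain finite as the sleptons become light.

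We use the conventions of Ref.~\cite{mw}. The $SU(2)_L$ and $U(1)_Y$ couplings are $g$ and $g'$, with $\alpha_2=g^2/4\pi$ and $\alpha_Y=g'^2/4\pi$. The GUT-normalized hypercharge coupling is $g_1$. We write
\begin{equation}
\kappa=\frac{m_\mu^2\tan\beta}{16\pi^2}=0.707\times10^{-10}\,\tan\beta\,\TeV^2 .
\end{equation}

Throughout, $\asusy$ means the one-loop term proportional to $\kappa$. It is obtained by working to first order in the muon Yukawa coupling $y_\mu=gm_\mu\tan\beta/(\sqrt2m_W)$ and setting $\cos\beta=0$ elsewhere. The chargino mass matrix is then
\begin{equation}
{\cal M}_C=\begin{pmatrix}M_2&\sqrt2m_W\\0&\mu\end{pmatrix}.
\end{equation}
In the basis $(\tilde B,\tilde W^0,\tilde H_d^0,\tilde H_u^0)$, the nonzero entries of the symmetric neutralino matrix are
\begin{equation}
({\cal M}_N)_{aa}=M_a,\qquad({\cal M}_N)_{a4}=m_Zn_a,\qquad({\cal M}_N)_{34}=-\mu ,
\end{equation}
where $a=1,2$ and $n=(s_W,-c_W)$. The smuon mass matrix has diagonal entries $\mL^2=\mn^2+m_W^2$ and $\mR^2$, and off-diagonal entry $-m_\mu\mu\tan\beta$. The general bounds involve no expansion in $m_Z$.

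We assume the MSSM particle content below $M$. We use the one-loop renormalization group (RG) equations with third generation Yukawa couplings, and the tree-level Higgs potential at the superparticle scale $Q$ \cite{primer}. The leading two-loop effects on $a_\mu$ are not included. They replace $\tan\beta$ by $\tan\beta/(1+\Delta_\mu)$, where $\Delta_\mu$ is the threshold correction to the muon mass \cite{marchetti}, and lower the result by a QED logarithm of $7$--$9\%$ \cite{mw}. As in Ref.~\cite{choi}, we impose no cosmological constraint and require the electroweak vacuum to be a local minimum only.

For numerical values we take a unified coupling $\alpha_G^{-1}=26$ and $\ell_G\equiv\ln(M_{\rm GUT}/Q)/2\pi=4.7$, which corresponds to $Q\approx3\TeV$. With $b_a=(33/5,1,-3)$ for $a=1,2,3$, this gives
\begin{equation}
\alpha_a^{-1}(Q)=\alpha_G^{-1}+b_a\ell_G=(57.02,\,30.7,\,11.9),\qquad g^2=0.409,\qquad g'^2=0.132 .
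\end{equation}

\section{Bounding the supersymmetric contribution}

We start from the standard one-loop result \cite{moroi}, in the form of Eqs.~(1.5)--(1.14) of Ref.~\cite{mw}. The $\tan\beta$-enhanced terms involve two loop functions, which can be written as
\begin{equation}
F_2^C(x)=3\int_0^\infty\frac{w_C(t)\,dt}{x+t},\qquad F_2^N(x)=6\int_0^\infty\frac{w_N(t)\,dt}{x+t},
\end{equation}
with $w_C=1/(1+t)^3$ and $w_N=t/(1+t)^3$. All integrals below run from $0$ to $\infty$. Each weight integrates to $1/2$. For a non-increasing function $j$ one has $(w_C-w_N)(j(t)-j(1))\ge0$, and therefore
\begin{equation}
\int w_N\,j\,dt\le\int w_C\,j\,dt .
\label{order}
\end{equation}

\subsection{Chargino contribution}

The sum over chargino mass eigenstates is a matrix element of a resolvent:
\begin{equation}
a_\mu^{\chi^\pm}=-\frac{m_\mu gy_\mu}{8\pi^2}\int dt\,w_C\,{\rm Re}\left[{\cal M}_C({\cal M}_C^\dagger{\cal M}_C+s)^{-1}\right]_{21},\qquad s=t\mn^2 .
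\end{equation}
Inverting the $2\times2$ matrix gives
\begin{equation}
a_\mu^{\chi^\pm}=\kappa g^2\int dt\,\frac{2w_C\,{\rm Re}(M_2\mu)}{(|M_2|^2+s)(|\mu|^2+s)+2m_W^2s}.
\label{chargino}
\end{equation}
The denominator is at least $|M_2|^2(|\mu|^2+s)$. With $b=|\mu|^2/\mn^2$ we thus have
\begin{equation}
|a_\mu^{\chi^\pm}|\le\frac{\kappa g^2|\mu|}{|M_2|\mn^2}\,C(b),\qquad
C(b)=\int\frac{2w_C\,dt}{b+t}=\frac{b^2-4b+3+2\ln b}{(b-1)^3}.
\end{equation}

The inequality we need is
\begin{equation}
C(b)\le\frac1{\sqrt{b(b+1)}}\qquad(b>0).
\label{key}
\end{equation}
To prove it, define $\phi(b)=(b-1)^3\left\{[b(b+1)]^{-1/2}-C(b)\right\}$. Then $\phi(1)=0$ and
\begin{equation}
\phi'(b)=\frac{(b-1)^2}{2[b(b+1)]^{3/2}}\left[4b^2+7b+1-4b^{1/2}(b+1)^{3/2}\right].
\end{equation}
The last bracket is positive, because
\begin{equation}
(4b^2+7b+1)^2-16b(b+1)^3=8b^3+8b^2+(b-1)^2>0 .
\end{equation}
So $\phi$ has the sign of $b-1$. This proves (\ref{key}) for $b\neq1$, and $b=1$ follows by continuity. We conclude that, for arbitrary phases,
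\begin{equation}
|a_\mu^{\chi^\pm}|\le\frac{\kappa g^2}{|M_2|R},\qquad R^2\equiv|\mu|^2+\mn^2 .
\label{Cbound}
\end{equation}
For real $M_2\mu$, equality is approached as $\mn\to0$. The coefficient therefore cannot be lowered.

\subsection{Neutralino contribution}

We now take $M_1,M_2,\mu>0$. At $\cos\beta=0$, a phase of $\mu$ can be absorbed into $\tilde H_d$, and it only multiplies $\asusy$ by $\cos(\arg\mu)$. We also assume the mild conditions $M_1M_2\ge m_W^2$ and $M_2^2+\mu^2\ge2m_W^2$.

Define $G(s)={\cal M}_N({\cal M}_N^2+s)^{-1}={\rm Re}\,({\cal M}_N-i\sqrt s)^{-1}$ and $\Gamma=g'(gG_{21}+g'G_{11})$. To first order in $y_\mu$,
\begin{align}
a_\mu^{\chi^0}=\frac{m_\mu}{8\pi^2}\int dt\,w_N\bigg[&\frac{y_\mu}{\sqrt2}(gG_{23}+g'G_{13})_L-\sqrt2g'y_\mu(G_{13})_R\nonumber\\
&-m_\mu\mu\tan\beta\,\frac{\Gamma_L-\Gamma_R}{\mL^2-\mR^2}\bigg],
\label{neut}
\end{align}
where the subscripts $L$ and $R$ mean $s=t\mL^2$ and $s=t\mR^2$. We call the three terms $a^L$, $a^R$ and $a^{LR}$.

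The gauginos mix only with $\tilde H_u^0$, so the inverse can be found in closed form. Let
\begin{equation}
\gamma_a=\frac1{M_a-i\sqrt s},\qquad D=\mu^2+s-i\sqrt s\,m_Z^2\sum_an_a^2\gamma_a .
\end{equation}
Eliminating the two higgsino components gives
\begin{equation}
G_{a3}={\rm Re}\,\frac{m_Zn_a\gamma_a\mu}{D},\qquad
G_{a1}={\rm Re}\left[\gamma_1\delta_{a1}+\frac{i\sqrt s\,m_Z^2n_an_1\gamma_a\gamma_1}{D}\right].
\label{inverse}
\end{equation}
Write $D=(\mu^2+s)(u-iv)$, $d_a=M_a^2+s$ and $z=m_Z^2/(\mu^2+s)$. Then
\begin{equation}
u=1+zs\sum_a\frac{n_a^2}{d_a}\ge1,\qquad v=z\sqrt s\sum_a\frac{n_a^2M_a}{d_a}\ge0 .
\end{equation}

The first two terms of (\ref{neut}) become
\begin{equation}
a^L=\kappa\int dt\,w_N\left[\frac{\mu\,(g'^2r_1-g^2r_2)}{\mu^2+s}\right]_L,\qquad
a^R=-2\kappa g'^2\int dt\,w_N\left[\frac{\mu\,r_1}{\mu^2+s}\right]_R,
\end{equation}
where
\begin{equation}
r_a=\frac{M_au-\sqrt s\,v}{d_a(u^2+v^2)},\qquad
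M_au-\sqrt s\,v=M_a+zs\sum_c\frac{n_c^2(M_a-M_c)}{d_c}.
\label{ra}
\end{equation}
Since $zs\le m_Z^2$, the numerators are at least $M_1-m_W^2/M_2$ and $M_2-s_W^2m_Z^2/M_1$, and both of these are non-negative. Together with $u\ge1$ and $v\ge0$, this gives
\begin{equation}
0\le r_a\le\frac{M_a}{d_a}\le\frac1{M_a}.
\label{rbound}
\end{equation}
Mixing can thus only reduce each of these terms from its mass insertion value.

The remaining integral satisfies
\begin{equation}
J(m)\equiv\int\frac{w_N\,\mu\,dt}{\mu^2+tm^2}\le\min\left\{\frac1{2\sqrt{\mu^2+m^2}},\ \frac1{\sqrt{30}\,m}\right\}.
\label{J}
\end{equation}
The first estimate follows from (\ref{order}) and (\ref{key}). The second is the Cauchy--Schwarz inequality with $\int w_N^2dt=1/30$. Since $\mL\ge\mn$, we obtain
\begin{equation}
a^L\le\frac{\kappa g'^2}{2M_1R},\qquad-\frac{2\kappa g'^2J(\mR)}{M_1}\le a^R\le0 .
\label{LandR}
\end{equation}

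Two further facts about $a^L$ will be used. First, if $M_1\le M_2$, then (\ref{ra}) gives $r_1/r_2\le M_1d_2/(M_2d_1)\le M_2/M_1$. Hence
\begin{equation}
a^L\le0\qquad{\rm for}\quad M_1\le M_2\le(g^2/g'^2)M_1 .
\label{drop}
\end{equation}
Second, the negative part of $a^L$ never outweighs the chargino loop. Let
\begin{equation}
j(t)=\frac{M_2\mu}{(M_2^2+t\mn^2)(\mu^2+t\mn^2)} .
\end{equation}
By (\ref{rbound}) and (\ref{order}), $a^L\ge-\kappa g^2\int w_Cj\,dt$. The condition $M_2^2+\mu^2\ge2m_W^2$ ensures that the term $2m_W^2s$ at most doubles the denominator of (\ref{chargino}), so $a_\mu^{\chi^\pm}\ge\kappa g^2\int w_Cj\,dt$. Therefore
\begin{equation}
a_\mu^{\chi^\pm}+a^L\ge0 .
\label{positive}
\end{equation}

We turn to $a^{LR}$. From (\ref{inverse}) and $gs_W=g'c_W$,
\begin{equation}
\Gamma=g'^2\left[\frac{M_1}{d_1}+E(s)\right],\qquad
E={\rm Re}\,\frac{i\sqrt s\,m_Z^2\gamma_1(s_W^2\gamma_1-c_W^2\gamma_2)}{D}.
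\end{equation}
The first term gives the pure bino contribution
\begin{equation}
a_0^{LR}=\frac{2\kappa g'^2\mu}{M_1\mL\mR}\,K,\qquad
K=\int\frac{dt}{t}\,\frac{t^2}{(1+t)^3}\sqrt{P\!\left(\frac{t\mL^2}{M_1^2}\right)P\!\left(\frac{t\mR^2}{M_1^2}\right)},
\end{equation}
with $P(x)=x/(1+x)^2$. We apply the Cauchy--Schwarz inequality twice in the scale invariant measure $dt/t$:
\begin{equation}
0<K\le\left[\int\frac{t^3\,dt}{(1+t)^6}\right]^{1/2}\left[\int\frac{dt}{t}P(t)^2\right]^{1/2}=\frac1{\sqrt{20\cdot6}}=0.0913 .
\end{equation}
At $\mL^2=\mR^2=M_1^2/2$ one finds $K=16\ln2-11=0.0904$, so the constant is optimal to about $1\%$.

For the second term, let $M_<=\min(M_1,M_2)$. From $|D|\ge\mu^2+s\ge2\mu\sqrt s$ we have $|E|\le E_0\equiv m_Z^2/(2\mu M_1M_<)$. Changing variables to $s=tm^2$ gives
\begin{equation}
\left|\frac{d}{dm^2}\int w_NE(tm^2)\,dt\right|=\left|\int ds\,\frac{s(s-2m^2)}{(s+m^2)^4}\,E(s)\right|\le\frac{8E_0}{27m^2}.
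\end{equation}
The average of $1/m^2$ over $m^2$ between $\mR^2$ and $\mL^2$ is at most $1/(\mL\mR)$. The effect of $E$ is therefore bounded by that of a shift of $\mu$ by
\begin{equation}
\mu_0=\frac{4\sqrt{120}}{27}\,\frac{m_Z^2}{M_<}
\end{equation}
in the bound on $a_0^{LR}$. This shift is $27\GeV$ for $M_<=500\GeV$.

Collecting the terms and restoring the sign of $\mu$, we arrive at
\begin{align}
{\rm sign}(\mu)\,\asusy&\le\kappa\left[\frac{g^2}{M_2R}+\frac{g'^2}{2M_1R}+\frac{g'^2(|\mu|+\mu_0)}{\sqrt{30}\,M_1\mL\mR}\right],\label{upper}\\
{\rm sign}(\mu)\,\asusy&\ge-\kappa\left[\frac{2g'^2J(\mR)}{M_1}+\frac{g'^2\mu_0}{\sqrt{30}\,M_1\mL\mR}\right].\label{lower}
\end{align}
The second term of (\ref{upper}) can be omitted in the range (\ref{drop}).

Little is lost by discarding the neutral wino loop in (\ref{upper}). For $M_2\gg\mn,|\mu|\gg m_Z$, the two wino loops together equal the first term times $\sqrt{b(b+1)}\,[(1+b/2)C(b)-1/2]$. This factor is $0.79$ at $b=0.15$.

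\subsection{Relation to the heavy Higgs mass}

So far we have assumed nothing about the messengers. They enter through the combination $R$ singled out by (\ref{key}). Let $m_L^2$ be the soft mass of the muon doublet and define $\delta=m_L^2-m_{H_d}^2$. The minimization condition and the sneutrino mass are
\begin{equation}
m_{H_d}^2+|\mu|^2=m_A^2\sin^2\beta-\tfrac12m_Z^2\cos2\beta,\qquad\mn^2=m_L^2+\tfrac12m_Z^2\cos2\beta .
\end{equation}
The $D$-terms cancel in their sum, which leaves
\begin{equation}
R^2=m_A^2\sin^2\beta+\delta .
\label{sumrule}
\end{equation}

The doublets $H_d$ and $L$ have the same gauge charges, so only Yukawa couplings drive the running of $\delta$. With $\lambda=\ln(M/Q)/16\pi^2$,
\begin{equation}
\frac{d\delta}{d\lambda}=3X_b+X_\tau ,
\end{equation}
where
\begin{align}
X_b&=2y_b^2(m_{Q_3}^2+m_{D_3}^2+m_{H_d}^2+|A_b|^2),\nonumber\\
X_\tau&=2y_\tau^2(m_{L_3}^2+m_{E_3}^2+m_{H_d}^2+|A_\tau|^2).
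\end{align}
These need not be positive, because $m_{H_d}^2$ often turns negative at large $\tan\beta$. However, if the sfermion squared masses are non-negative along the flow, then $m_{H_d}^2\ge-\delta$ and
\begin{equation}
\frac{d\delta}{d\lambda}\ge-(6y_b^2+2y_\tau^2)\,\delta .
\end{equation}
So $\delta\exp\int_0^\lambda(6y_b^2+2y_\tau^2)\,d\lambda'$ cannot decrease. If $\delta=0$ at the messenger scale, then $\delta\ge0$ at the weak scale. At leading order in $\tan\beta$ we thus have $R\ge m_A$, and (\ref{Cbound}) becomes (\ref{main1}).

The sign of $\delta$ can also be read from the weak scale spectrum. The Yukawa terms in the running of $m_{D_3}^2$ and $m_{E_3}^2$ are $-2X_b$ and $-2X_\tau$. For flavor universal boundary conditions with $\delta=0$, it follows that at all scales
\begin{equation}
\delta=\tfrac32(m_{D_2}^2-m_{D_3}^2)+\tfrac12(m_{E_2}^2-m_{E_3}^2).
\label{split}
\end{equation}
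This is one of the known RG invariant sum rules \cite{rgi}. It does not require the absence of tachyons at high scales.

If $m_{H_u}^2=m_L^2$ at $M$ as well, and the hypercharge trace ${\rm Tr}(Ym^2)$ vanishes, the same argument gives $m_L^2-m_{H_u}^2=\frac32(m_{U_2}^2-m_{U_3}^2)$. Using $m_{H_u}^2+|\mu|^2=-m_Z^2/2$, we get
\begin{equation}
R^2=\tfrac32(m_{U_2}^2-m_{U_3}^2)-m_Z^2 .
\label{top}
\end{equation}

The last term of (\ref{upper}) grows with $|\mu|$, but the staus limit it. Their mass matrix has a positive determinant only if $m_\tau|\mu|\tan\beta<\tilde m_{\tau L}\tilde m_{\tau R}$. Hence
\begin{equation}
\eta\equiv\frac{m_\tau(|\mu|+\mu_0)\tan\beta}{\mL\mR}<\left(1+\frac{\mu_0}{|\mu|}\right)\frac{\tilde m_{\tau L}\tilde m_{\tau R}}{\mL\mR}.
\label{eta}
\end{equation}
For flavor universal sleptons, the right-hand side differs from unity only through $\mu_0/|\mu|$ and the tau Yukawa coupling. Inserting $\eta$ and $R\ge m_A$ into (\ref{upper}) proves (\ref{main2}). Numerically,
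\begin{equation}
{\rm sign}(\mu)\,\frac{\asusy}{10^{-10}}\le\frac{\tan\beta}{m_A/{\rm TeV}}\left(\frac{0.29\TeV}{M_2}+\frac{0.047\TeV}{M_1}\right)+\eta\,\frac{9.6\TeV}{M_1}.
\label{numeric}
\end{equation}

The ratio $\tan\beta/m_A$ is limited by searches for $H/A\to\tau\tau$. In the $M_h^{125}$ benchmark, ATLAS excludes $\tan\beta>8$ at $m_A=1\TeV$ and $\tan\beta>21$ at $m_A=1.5\TeV$ \cite{atlas}. At these masses (\ref{main1}) gives
\begin{equation}
|a_\mu^{\chi^\pm}|\le2.4\times10^{-10}\,\frac{\rm TeV}{|M_2|}\qquad{\rm and}\qquad|a_\mu^{\chi^\pm}|\le4.1\times10^{-10}\,\frac{\rm TeV}{|M_2|},
\end{equation}
respectively. For $m_A\ge2\TeV$ and $\tan\beta\le60$ the coefficient is $8.7$, without any use of the search. The search limits depend on the benchmark through SUSY decay modes and threshold corrections. Other benchmarks, or the recent update \cite{atlas26}, can be inserted in the same way.

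\section{Application to the mediation models}

In the first four models the gaugino masses unify, so that $M_1:M_2:M_3=0.538:1:2.58$ at $Q$. This ratio lies in the range (\ref{drop}). The second generation soft masses are \cite{primer}
\begin{equation}
m_i^2(Q)=m_i^2(M)+\sum_a2C_a^iM_a^2(Q)\,\frac{\xi_a^2-1}{b_a},\qquad\xi_a=\frac{\alpha_a(M)}{\alpha_a(Q)},
\label{run}
\end{equation}
where $C_a^i$ are the quadratic Casimir invariants.

In this section we take $M_2\gg m_Z$ and drop $\mu_0$ and the $D$-terms. For $M_2\ge0.8\TeV$, this changes the entries of Table~\ref{tab} by a few percent at most. Let $x=|\mu|/m_L$. Equation (\ref{top}) and $m_{U_3}^2\ge0$ give
\begin{equation}
x^2\le x_{\max}^2=\frac{3m_U^2}{2m_L^2}-1 ,
\end{equation}
whatever the Yukawa couplings and $A$-terms. Equations (\ref{upper}), (\ref{lower}) and (\ref{J}) then read
\begin{equation}
-2q\le{\rm sign}(\mu)\,\frac{M_2^2\,\asusy}{\kappa}\le f(x)\equiv\frac{p}{\sqrt{1+x^2}}+qx ,
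\label{range}
\end{equation}
with
\begin{equation}
p=\frac{g^2M_2}{m_L},\qquad q=\frac{g'^2M_2^2}{\sqrt{30}\,M_1m_E}.
\end{equation}
For $x\le1$, convexity in $x^2$ gives $(1+x^2)^{-1/2}\le1-(1-2^{-1/2})x^2$. For $x\ge1$, $f$ is convex in $x$. Therefore
\begin{equation}
f(x)\le f_{\max}=\max\left\{p+\frac{q^2}{(4-2\sqrt2)\,p},\ f(x_{\max})\right\}.
\end{equation}
Since $f$ increases with $p$ and $q$, we need only lower bounds on $m_L$ and $m_E$ and an upper bound on $x_{\max}$. The results are collected in Table~\ref{tab}. They do not rely on the sign of $\delta$.

\begin{table}[h]
\caption{Bounds entering (\ref{range}). The last column is the resulting range of ${\rm sign}(\mu)\,\asusy\times10^{10}$ for $M_2=1\TeV$ ($M_3\approx2.6\TeV$) and $\tan\beta=50$. It scales as $\tan\beta/M_2^2$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
Model&$m_L^2/M_2^2$&$m_E^2/M_2^2$&$x_{\max}$&$p$&$q$&$f_{\max}$&Range\\\hline
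Dilaton/modulus&1.106&0.665&2.47&0.390&0.055&0.40&$[-4,15]$\\
Universal, $m_0^2\ge0$&0.641&0.200&3.19&0.512&0.101&0.53&$[-8,19]$\\
Gauge, all $(N,M)$&0.286&0.0628&4.10&0.765&0.179&0.92&$[-13,33]$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Dilaton/modulus mediation in heterotic string theory}

For a universal gaugino mass $M_{1/2}$ and scalar mass $m_0$ at $M_{\rm GUT}$, one has $M_{1/2}^2=1.394M_2^2$, and (\ref{run}) gives
\begin{equation}
m_L^2=m_0^2+0.6415M_2^2,\qquad m_E^2=m_0^2+0.2008M_2^2,\qquad m_U^2=m_0^2+4.766M_2^2 .
\label{univ}
\end{equation}
The weakly coupled heterotic model of Ref.~\cite{choi} has $m_0^2=M_{1/2}^2/3$. This yields the first row of Table~\ref{tab}. For $\tan\beta\le50$, $|\asusy|$ is below the experimental error once $M_2>3.2\TeV$.

\subsection{Dilaton/modulus mediation in heterotic $M$ theory}

Here the soft terms depend on the Goldstino angle $\theta$ and on a ratio of moduli $0<\epsilon<1$. The scalar mass given in Ref.~\cite{choi} can be rewritten as
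\begin{equation}
(3+\epsilon)^2\frac{m_0^2}{m_{3/2}^2}=(9-12\epsilon-2\epsilon^2)\sin^2\theta+6\sqrt3\,\epsilon\sin\theta\cos\theta+\epsilon^2\cos^2\theta .
\end{equation}
By (\ref{univ}), $p$, $q$ and $x_{\max}$ all decrease with $m_0^2$. Their values at $m_0=0$, shown in the second row of Table~\ref{tab}, therefore cover every $(\epsilon,\theta)$ with $m_0^2\ge0$. This includes all $0\le\theta\le\pi/2$ when $\epsilon\le0.67$.

For $m_0^2<0$ the sleptons can be much lighter than the gauginos, and the table does not apply. Equation (\ref{upper}) still gives
\begin{equation}
{\rm sign}(\mu)\,\frac{\asusy}{10^{-10}}\le\left(0.29\,\frac{\tan\beta}{R/{\rm TeV}}+17.9\,\eta\right)\frac{\rm TeV}{M_2}.
\label{unified}
\end{equation}
One may replace $R$ by $m_A$ whenever (\ref{split}) is non-negative.

\subsection{No-scale or gaugino mediation}

The no-scale boundary condition is $m_0=0$, so the second row of Table~\ref{tab} applies. The same row covers the constrained MSSM with any $m_0^2\ge0$ and any $A_0$. For $\tan\beta\le50$, $|\asusy|$ is below the experimental error once $M_2>3.6\TeV$.

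With non-universal gaugino masses, a heavy gluino can raise the Higgs mass while the sleptons stay light. Since $\delta=0$ at the compactification scale, (\ref{main1}) and (\ref{main2}) continue to apply.

\subsection{Gauge mediation}

For $N$ messenger pairs ${\bf5}+\bar{\bf5}$ with small mass splitting, the boundary condition is $m_i^2(M)=(2/N)\sum_aC_a^iM_a^2(M)$ \cite{gr}. Then (\ref{run}) becomes
\begin{equation}
m_i^2(Q)=\sum_a2C_a^ih_aM_a^2(Q),\qquad h_a=\frac{\xi_a^2}{N}+\frac{\xi_a^2-1}{b_a}.
\end{equation}
Let $\ell=\ln(M/Q)/2\pi$, with $0\le\ell\le\ell_G$. Using $\xi_a^{-1}=1-b_a\alpha_a(Q)\ell$, we can rewrite this as
\begin{equation}
h_a=\alpha_G(\ell_G+\ell\,\xi_a)+\left[\frac1N-\alpha_G(\ell_G-\ell)\right]\xi_a^2 .
\end{equation}
The messengers change the inverse unified coupling to $\alpha_G^{-1}-N(\ell_G-\ell)$. So the bracket is positive exactly when there is no Landau pole below $M_{\rm GUT}$. Since $\xi_1\ge\xi_2\ge\xi_3>0$, it follows that
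\begin{equation}
h_1\ge h_2\ge h_3\ge\alpha_G\ell_G=0.1807
\end{equation}
for every allowed $(N,M)$.

The masses we need are
\begin{equation}
m_L^2=\tfrac32h_2M_2^2+\tfrac3{10}h_1M_1^2,\qquad m_E^2=\tfrac65h_1M_1^2,\qquad m_U^2=\tfrac83h_3M_3^2+\tfrac8{15}h_1M_1^2 .
\end{equation}
The ordering of the $h_a$ implies $m_U^2/m_L^2\le\frac{16}9M_3^2/M_2^2$, and we obtain the third row of Table~\ref{tab}. For $\tan\beta\le50$, $|\asusy|$ is below the experimental error once $M_2>4.8\TeV$.

For given $(N,M)$, the ceiling improves to $f_{\max}=0.39/\sqrt{h_2}$. Since $h_2$ increases with $M$, the ceiling is highest for a low messenger scale, in line with the numerical trend found in Ref.~\cite{choi}.

In general gauge mediation the masses of squarks, sleptons and gauginos can be varied independently \cite{ggm}, but $\delta=0$ at $M$ still holds. So (\ref{main1}) and (\ref{main2}) apply to its whole non-tachyonic parameter space, with a common gaugino phase in the case of (\ref{main2}). If the squarks are tachyonic at high scales, as is allowed in Ref.~\cite{krs}, the bounds hold with $m_A$ replaced by $R$ from (\ref{sumrule}) and (\ref{split}).

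\subsection{Minimal anomaly mediation}

Here $M_a=b_ag_a^2\hat m$, where $\hat m=M_{\rm aux}/16\pi^2$ and $M_{\rm aux}$ sets the scale of SUSY breaking. Thus $M_1=3.55M_2$. A universal $m_0^2\ge0$ is added to the scalar masses at $M_{\rm GUT}$. The anomaly-mediated masses solve the RG equations by themselves, so the $m_0^2$ part evolves separately. This gives
\begin{align}
m_L^2-m_{H_u}^2&=-3y_t^2\beta_t\hat m^2+3\Delta_t,\nonumber\\
\delta&=-(3y_b^2\beta_b+y_\tau^2\beta_\tau)\hat m^2+3\Delta_b+\Delta_\tau ,
\end{align}
where $\beta_f=16\pi^2\,d\ln y_f/d\ln Q$ are, with our inputs,
\begin{equation}
\beta_t=6y_t^2+y_b^2-7.05,\qquad\beta_b=6y_b^2+y_t^2+y_\tau^2-6.96,\qquad\beta_\tau=4y_\tau^2+3y_b^2-1.62 .
\end{equation}
The $\Delta_f$ vanish at $M_{\rm GUT}$ and obey
\begin{align}
d\Delta_t/d\lambda&=2y_t^2(3m_0^2-6\Delta_t-\Delta_b),\nonumber\\
d\Delta_b/d\lambda&=2y_b^2(3m_0^2-\Delta_t-6\Delta_b-\Delta_\tau),\\
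d\Delta_\tau/d\lambda&=2y_\tau^2(3m_0^2-3\Delta_b-4\Delta_\tau).\nonumber
\end{align}
Consider the box $0\le\Delta_t,\Delta_b\le m_0^2/2$, $0\le\Delta_\tau\le3m_0^2/4$. On none of its faces does the flow point outward, so all $\Delta_f\ge0$.

We take $0.75\le y_t\le0.85$ and $y_\tau\le y_b\le0.8$ at $Q$. Then $3y_b^2\beta_b+y_\tau^2\beta_\tau<0$, so $\delta\ge0$ and (\ref{main2}) holds. Moreover $R^2\simeq m_L^2-m_{H_u}^2\ge4.49\,\hat m^2$, which implies $R\ge5.1M_2$. For every $m_0$, (\ref{upper}) therefore gives
\begin{equation}
{\rm sign}(\mu)\,\frac{\asusy}{10^{-10}}\le0.060\,\tan\beta\left(\frac{\rm TeV}{M_2}\right)^2+2.8\,\eta\,\frac{\rm TeV}{M_2}.
\end{equation}
For $M_2=1\TeV$, $\tan\beta=50$ and $\eta\le1$, this is less than $6\times10^{-10}$.

\subsection{Deflected anomaly mediation}

In this model \cite{pr}, a threshold of $N$ messengers changes the gaugino masses to $M_a\propto[b_a+N(1-\rho)]\alpha_a$, where $\rho$ is the deflection parameter of Ref.~\cite{choi}. For $\rho<1$, $M_1$ and $M_2$ have the same sign.

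The anomaly-mediated scalar masses satisfy (\ref{split}), because the anomalous dimensions obey the same linear relation. The threshold adds only terms fixed by gauge charges, so (\ref{split}) is preserved. The scalars can be tachyonic at $M$, however, and we have not proved $\delta\ge0$ for this model.

For the case $N=6$, $\rho=0$ studied in Ref.~\cite{choi}, one has $M_1:M_2:M_3=0.97:1:1.11$. Equations (\ref{upper}) and (\ref{drop}) then give, for every $M$,
\begin{equation}
{\rm sign}(\mu)\,\frac{\asusy}{10^{-10}}\le\left(0.29\,\frac{\tan\beta}{R/{\rm TeV}}+10\,\eta\right)\frac{\rm TeV}{M_2}.
\end{equation}
As in (\ref{unified}), $R$ may be replaced by $m_A$ whenever (\ref{split}) is non-negative. The gaugino spectrum is compressed, so $M_3\ge2.2\TeV$ already requires $M_2\gtrsim2\TeV$.

\section{Conclusion}

We have bounded the $\tan\beta$-enhanced one-loop SUSY contribution to $a_\mu$ in closed form and to all orders in gaugino--higgsino mixing. The chargino loop is controlled by $|\mu|^2+\mn^2$. Messengers which treat $H_d$ like a lepton doublet keep this combination above $m_A^2$, provided that no sfermion is tachyonic along the flow. The wino mass and the heavy Higgs searches then limit the chargino loop for all such messengers at once. The pure bino loop is limited by $M_1$ and the stau mixing.

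A value of $\asusy$ above (\ref{main2}) would therefore carry information about the messengers. Within the MSSM and the stated approximations, it would require an extra contribution to $m_{H_d}^2$, tachyonic sfermions at high scales, a violation of flavor universality, or a relative phase between $M_1$ and $M_2$. A similar remark applies to the opposite sign of $\asusy$ and (\ref{lower}), except that this bound can be evaded only through the relative phase.

The ranges in Table~\ref{tab} hold over the whole parameter space of each model, but they are not claimed to be attained. They also make no use of the light Higgs mass or of $b\to s\gamma$. In the strictly minimal models, a numerical computation of the Higgs mass raises the lower limit on $M_2$ and gives smaller values of $\asusy$ than the last column of the table \cite{ellis}. Such a limit can be inserted into our formulas, but we have not improved it. The advance is in (\ref{main1}), (\ref{main2}), (\ref{upper}) and (\ref{lower}), which remain valid where the Higgs mass does not constrain the sleptons.

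Several earlier works overlap with parts of our argument. The relation $m_A^2\approx m_L^2+\mu^2$ was derived for general gauge mediation in Ref.~\cite{krs}, neglecting $y_b$ and $y_\tau$. Reference~\cite{eyy} observed that the heavy Higgs searches obstruct a large $\asusy$ in gauge mediation unless there is an additional source of $m_{H_d}^2$. Equation (\ref{main1}) turns that observation into an inequality. The chargino loop was expressed exactly in terms of Lagrangian parameters in Ref.~\cite{cdg}. The use of the staus to limit the bino loop is due to Refs.~\cite{mw,endo}, and the vacuum stability conditions of Refs.~\cite{endo,chigusa} can be used to reduce $\eta$ further. Numerical upper limits relating $\asusy$ to superparticle masses were given in Refs.~\cite{mw,badziak}. To our knowledge, the loop inequalities of Sec.~II and the resulting bounds in terms of $m_A$ have not appeared before.

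\end{document}
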